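\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat*{\section}{\centering\large\sc}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{3pt}{}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rke}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Or}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

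\title{Key Diskoids and Local Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the description of valuations by key polynomials and diskoids from
the line to an arbitrary curve over a valued field, and we apply it to local
uniformization in characteristic $p$. Given a fourfold fibred in curves and a
rational rank one valuation of the base with separable completion, we show that
all but finitely many of its valuation algebraic extensions admit local
uniformization. Nothing is assumed about the defect or the size of $p$. In any
dimension, we uniformize the valuations with separable completion that are
built from key polynomials of unbounded degree in each variable.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A valuation of a function field admits local uniformization when it is centred
at a regular point of arbitrarily fine models. Zariski proved that this always
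holds in characteristic zero \cite{Za}. In characteristic $p$ one would like to
view the field as a curve over a field of smaller dimension, and to follow the
valuation along this curve. When the curve is a line, the extensions of a
valuation are described by key polynomials \cite{McL}, \cite{Va}, by minimal
pairs \cite{APZ}, and by diskoids \cite{Ru}, \cite{BL}. These descriptions are
compared in \cite{No} and \cite{BL}, and their behaviour under henselization is
studied in \cite{Na}. For other curves the defect stands in the way. The main
known results are the following.

\begin{itemize}[noitemsep]
\item[--] Local uniformization holds in dimension two \cite{Ab1} and three
\cite{CP1}, \cite{CP2}.
\item[--] In any dimension it holds for Abhyankar valuations with separable
residue extension \cite{KK1}. It also holds for separable extensions of such
fields inside their completions \cite{KK2}.
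\item[--] It holds after a finite extension of the function field \cite{KK2},
which can be taken purely inseparable \cite{Te2}.
\item[--] Assuming embedded local uniformization in lower dimension, the
multiplicity of a hypersurface can be reduced along a defectless projection
\cite{CM}.
\end{itemize}

General proofs of resolution have recently been announced \cite{Hu}, \cite{Ti}.
We are not aware that they have been verified, and we do not use them.

Our aim is to carry out the inductive step for an arbitrary curve, with
arbitrary defect, at all but finitely many points. Let $k$ be algebraically
closed of characteristic $p>0$. We consider valuations of rank one with residue
field $k$, and extensions that are \emph{valuation algebraic}: the value group
grows only by torsion and the residue extension is algebraic. To such an
extension $\mu$ on a curve we attach a degree $d(\mu)\in\{1,2,\ldots,\infty\}$,
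which bounds the degrees of its key polynomials
(Proposition~\ref{degree}).

\begin{thmA}
Let $K\subset F$ be finitely generated fields of transcendence degrees $3$ and
$4$ over $k$. Let $\nu$ be a rank one valuation of $K$ with residue field $k$,
whose completion is separable over $K$. Then all but finitely many valuation
algebraic extensions of $\nu$ to $F$ admit local uniformization.

More precisely, suppose that $K$ is algebraically closed in $F$, and that the
regular projective curve with function field $F$ has genus $g$ and a closed
point of degree $e$. Then the extensions $\mu$ that do not admit local
uniformization satisfy
\[\sum_\mu d(\mu)\leqslant 2(g+e-1).\]
\end{thmA}

For instance, on an elliptic fourfold with a section there are at most two
exceptions above $\nu$, among uncountably many extensions. This is the relevant
setting in dimension four. Valuations of higher rank or with a larger residue
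field reduce to dimension three (see \cite{NS}), and every remaining
non-Abhyankar valuation is valuation algebraic over some subfield of
transcendence degree three.

Theorem A is a special case of Theorem~\ref{main}, which is valid in every
dimension once the base can be uniformized. Since a valuation of infinite degree
is never an exception, we can iterate.

\begin{thmB}
Let $K_0\subset K_1\subset\cdots\subset K_r$ be finitely generated fields over
$k$, and let $\mu$ be a rank one valuation of $K_r$ with residue field $k$.
Assume that
\begin{enumerate}[noitemsep]
\item $K_0$ has transcendence degree $2$ or $3$, or it has transcendence degree
at least $2$ and $\mu|_{K_0}$ is an Abhyankar valuation;
\item each $K_j/K_{j-1}$ has transcendence degree one and is valuation algebraic
with $d(\mu|_{K_j})=\infty$;
\item $K_0,\ldots,K_{r-1}$ have separable completions.
\end{enumerate}
Then every extension of $\mu$ to a finite extension of $K_r$ admits local
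uniformization.
\end{thmB}

The degree is infinite as soon as the key polynomials have unbounded degree, or
the value group has infinite index. Example~\ref{example} gives valuations of
arbitrarily large transcendence defect to which Theorem B applies, and for which
every purely inseparable extension is immediate. We do not prove local
uniformization for all valuations of a fourfold. The cases left open are listed
in \S\ref{left}.

\medskip

Both theorems come from a statement about curves, valid in any characteristic.
A key polynomial $Q$ has two useful features on its diskoid. It cuts out a
single closed point, and the polynomials of smaller degree do not vanish there
and represent the whole residue field of that point. A diskoid on a curve with
the same two features will be called a \emph{key diskoid}.

\begin{thmC}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over
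a field with a rank one valuation, having a closed point of degree $e$. Every
valuation algebraic extension to the function field of $C$ has arbitrarily small
neighbourhoods that are key diskoids, with finitely many exceptions. The degrees
of the exceptions add up to at most $2(g+e-1)$.
\end{thmC}

The proof is a count. Compared with the line, the Riemann--Roch theorem loses
$g+e-1$ dimensions, but this loss is paid only once for any number of disjoint
diskoids. Moreover it is enough to represent more than half of the residue
field, because quotients then give all of it. The two settings correspond as
follows.
\[
\begin{array}{ccccc}
\left\{\begin{array}{c}\text{Key polynomials,}\\ \text{minimal pairs}\end{array}\right\}
&\longleftrightarrow&
\left\{\begin{array}{c}\text{Diskoids}\\ \text{on the line}\end{array}\right\}&&\\[12pt]
&&\cap&&\\[4pt]
\left\{\begin{array}{c}\text{Riemann--Roch}\\ \text{spaces}\end{array}\right\}
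&\xrightarrow{\ \text{Section 3}\ }&
\left\{\begin{array}{c}\text{Key diskoids}\\ \text{on a curve}\end{array}\right\}
&\xrightarrow{\ \text{Section 4}\ }&
\left\{\begin{array}{c}\text{Regular}\\ \text{models}\end{array}\right\}
\end{array}
\]

The closest earlier results are the henselian rationality theorems of Kuhlmann
over tame fields \cite{Ku2} and of Temkin over deeply ramified fields
\cite{Te1}; see \cite{DL} and \cite{DG} for recent developments. The base fields
met in an induction on the dimension are imperfect, and these theorems reach
them only after a field extension. The idea of approaching local uniformization
through discs on analytic curves is Temkin's \cite{Te2}. We avoid the extension
because a key diskoid turns out to be a disc over a finite extension of the
base, embedded in a way that need not be linear over the base. The use of normed
Riemann--Roch spaces goes back to the theory of constant reductions \cite{GMP},
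and our last step is a form of the approximation argument of Elkik \cite{El}.

\section{Preliminaries}

All valuations are non-trivial and of rank one, and we write them as absolute
values $|\cdot|$ when convenient. For a valued field $K$ we denote by $\Or_K$,
$\m_K$, $\hK$ and $K^h$ its valuation ring, maximal ideal, completion and
henselization. In rank one, $K^h$ is the separable algebraic closure of $K$ in
$\hK$. We fix an extension of the valuation to $\overline K$.

\subsection{Valuations and models.}

In Sections 1, 4 and 5, $k$ is algebraically closed of characteristic $p>0$. A
\emph{valued function field} is a finitely generated extension of $k$ with a
valuation that is trivial on $k$ and has residue field $k$.

\begin{defn}
A \emph{model} of a valued function field $K$ is a local ring, essentially of
finite type over $k$, dominated by $\Or_K$ and with fraction field $K$. We say
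that $K$ \emph{admits local uniformization}, or is \emph{uniformizable}, if
every finite subset of $\Or_K$ lies in a regular model. We say that $K$ is
\emph{hereditarily uniformizable} if every finitely generated field
$K'\subset\overline K$ over $k$ with $K\subset K'^h$ is uniformizable.
\end{defn}

\begin{rke}\label{basic}
\begin{enumerate}[noitemsep]
\item The fields $K'$ above include the finite extensions of $K$. If $K$ is
hereditarily uniformizable, then so is each $K'$.
\item A valued function field is hereditarily uniformizable if it has
transcendence degree at most three \cite{CP1}, \cite{CP2}, or if its valuation
is Abhyankar, that is, its rational rank equals its transcendence degree
\cite{KK1}.
\item If $K$ is uniformizable, so is every finite extension $K'\subset K^h$.
Indeed $\Or_{K'}$ is a localization of an \'etale $\Or_K$-algebra, and such an
algebra descends to a regular model of $K$.
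\item Regular parameters $z=(z_1,\ldots,z_m)$ of a regular model $S$ of $K$ are
\'etale coordinates. Hence they form a $p$-basis of $S$, and $K^h=k(z)^h$.
\end{enumerate}
\end{rke}

\subsection{Separable completions.}

If $z$ is a $p$-basis of $K$, each $a\in K$ has a unique expansion
\begin{equation}\label{expansion}
a=\sum_{\beta\in\{0,\ldots,p-1\}^m}z^\beta a_\beta^{\,p},\qquad a_\beta\in K.
\end{equation}
When $a$ is a non-constant polynomial in $z$, the $a_\beta$ are polynomials of
smaller degree.

\begin{lm}\label{sep}
For a valued function field $K$ of transcendence degree $m$, with $p$-basis $z$,
the following are equivalent.
\begin{enumerate}[noitemsep]
\item $\hK$ is separable over $K$.
\item $[\hK:\hK^p]=p^m$.
\item There is a constant $\kappa$ such that $|a_\beta|^p\leqslant\kappa|a|$ for
all $a$ and $\beta$.
\item All derivations of $K$ are continuous.
\end{enumerate}
These conditions pass to every $K'$ as in Remark~\ref{basic}. If they hold and
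$m\geqslant2$, the value group is dense in $\mathbb R$.
\end{lm}

\begin{proof}
A finite-dimensional subspace over the complete field $\hK^p$ is closed, so the
$z^\beta$ span $\hK$ over $\hK^p$. Conditions 1 and 2 both say that they are
linearly independent. In that case the coordinates are bounded, which is 3.
Derivations are $K^p$-linear, so 3 implies 4. If the $\partial/\partial z_i$ are
continuous, they extend to $\hK$ and show that the $z^\beta$ are independent.

The degree in 2 does not change in a finite extension, and $\widehat{K'}$ is
finite over $\hK$. Finally, for a discrete valuation $\hK\cong k((t))$, which
forces $m=1$.
\end{proof}

Local uniformization lets us take $\kappa$ as close to $1$ as we wish.

\begin{lm}\label{pbasis}
Let $L$ be uniformizable, with separable completion and dense value group. For
every $\kappa>1$ there is a regular model of $L$ whose regular parameters $z$
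satisfy $|a_\beta|^p\leqslant\kappa|a|$ for all $a\in L$ and all $\beta$.
\end{lm}

\begin{proof}
To a regular model $S$ with parameters $z$ we attach the lattice
$\Lambda_S=\Or_L^p\cdot S=\bigoplus_\beta\Or_L^p\,z^\beta$ in the
$L^p$-vector space $L$. The regular models form a directed family, and the
$\Lambda_S$ increase with $S$ and have union $\Or_L$. By Lemma~\ref{sep}, their
determinants in a fixed basis are bounded in absolute value. Choose $S$ whose
determinant is within a factor $\kappa$ of the supremum. For $S'\supset S$,
Cramer's rule shows that the elements of $\Lambda_{S'}$ have coordinates of
absolute value at most $\kappa$ in the basis $z^\beta$. Hence
$|a_\beta|^p\leqslant\kappa$ for all $a\in\Or_L$. Multiplying $a$ by $p$-th
powers, we can bring $|a|$ arbitrarily close to $1$ from below, and the lemma
follows.
\end{proof}

\section{Diskoids on curves}\label{diskoids}

In this section and the next, $(K,\nu)$ is any rank one valued field, and $C$ is
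a projective curve over $K$ with function field $F$ and $H^0(C,\Or_C)=K$. We put
$\Cc=C\otimes_K\hK$ and \emph{assume that $\Cc$ is regular}. This holds if $C$
is smooth, or if $C$ is regular and $\hK/K$ is separable.

The word \emph{function} means a rational function on $\Cc$, and degrees of
closed points of $\Cc$ are taken over $\hK$. A closed point $P$ of $\Cc$ is
\emph{algebraic} if it lies above a closed point of $C$. Its residue field
$\hK(P)$ is then the completion of a finite extension of $K$.

\subsection{Open and closed diskoids.}

Let $\overline\Cc$ be the normalization of the reduced curve obtained from $\Cc$
over the completed algebraic closure of $\hK$. The Berkovich curve $\Cc^\an$ is
compact and connected, and it is the quotient of $\overline\Cc{}^\an$ by the
absolute Galois group of $\hK$.

\begin{defn}
An \emph{open diskoid} is the image $W\subset\Cc^\an$ of an open disc
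$B=\{|\xi|<1\}\subset\overline\Cc{}^\an$ with a single boundary point, whose
Galois conjugates are equal to it or disjoint from it. The boundary of $W$ is a
single point $y$.
\end{defn}

The stabilizer of $B$ acts on it by isometries. So if $P\in W$ is a closed point
and $r$ is close to $1$, the discs $\{|\xi|<r\}$ and $\{|\xi|\leqslant r\}$
contain all points of $B$ above $P$ and are stable. Their images are a smaller
open diskoid and a \emph{closed diskoid}. We always take $r$ in the value group
of $\overline K$. On the affine line, closed diskoids are the unions of
conjugate balls studied in \cite{Ru} and \cite{BL}.

A valuation algebraic extension $\mu$ of $\nu$ to $F$ is a point of type 1 or 4
of $\Cc^\an$. By semistable reduction for $\overline\Cc$, every point of type 1
or 4 has a basis of neighbourhoods consisting of open diskoids
(\cite[\S4.3]{Be}, \cite{BPR}).

For a function $f\neq0$, let $|f|_\rho$ be its Gauss norm of radius $\rho$ in
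the coordinate $\xi$. We use three standard facts.

\begin{itemize}[noitemsep]
\item[(D1)] The function $\log|f|_\rho$ is piecewise linear in $\log\rho$, and
tends to $\log|f|_y$ as $\rho\to1$. Its left slope at $\rho$ is the number of
zeros minus the number of poles in $\{|\xi|<\rho\}$. Its right slope is the same
count in $\{|\xi|\leqslant\rho\}$. On an open annulus without zeros or poles,
$|f(x)|=|f|_{|\xi(x)|}$.
\item[(D2)] If $f$ has no pole on $W$, then $|f|\leqslant|f|_y$ on $W$. If it
has neither zeros nor poles on $W$, then $|f|=|f|_y$ on $W$, and we call $f$ a
\emph{unit on $W$}.
\item[(D3)] The number of zeros minus the number of poles of $f$ in $B$ is
$\gamma\deg(\dv f|_W)$, for a constant $\gamma>0$ that does not depend on $f$.
\end{itemize}

The last fact holds because the pull-back of a divisor to $\overline\Cc$ is
evenly distributed among the conjugates of $B$.

\subsection{Approximation.}

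The next two lemmas allow us to come back from $\hK$ to $K$.

\begin{lm}\label{algebraic}
The least degree of a closed point in a non-empty open subset of $\Cc^\an$ is
attained at an algebraic point.
\end{lm}

\begin{proof}
Let $P$ be a point of least degree $d$. Choose an affine open
$\operatorname{Spec}A\subset C$ containing its image, and $h\in A\otimes\hK$
with a simple zero at $P$. Take a small open diskoid $W\ni P$ in the given open
set, whose closure lies above $\operatorname{Spec}A$ and on which $\dv h=P$. If
$h'\in A$ is close to $h$, then $|h'-h|_y<|h|_y$. Thus $|h'|_\rho=|h|_\rho$ for
$\rho$ near $1$. By (D1) and (D3), the divisor of $h'$ on $W$ is effective of
degree $d$. By minimality it is a single point of degree $d$, and this point is
algebraic.
\end{proof}

\begin{lm}\label{runge}
Let $V\subset W$ be a closed diskoid as above. Let
$\operatorname{Spec}A\subset C$ be an affine open set such that $W$ lies above
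it. Every function without poles on $V$ is a uniform limit on $V$ of elements
of $A$.
\end{lm}

\begin{proof}
Choose $s\neq0$ in $A\otimes\hK$ vanishing at a closed point of $V$, and put
$U=\{|s|\leqslant\sup_V|s|\}$. This is the preimage of a closed disc under the
finite map $s$. It is therefore affinoid, and the functions that are regular
outside the poles of $s$ are dense in its algebra. They lie in $A\otimes\hK$, in
which $A$ is dense. By (D1), $|s|>\sup_V|s|$ just outside $V$, so $V$ is open
and closed in $U$. A function without poles on $V$ extends by zero to an
analytic function on $U$.
\end{proof}

\subsection{The degree of a valuation.}

\begin{defn}
The \emph{degree} of a valuation algebraic extension $\mu$ is
\[d(\mu)=\sup_{W\ni\mu}\ \min\{\deg P\ ;\ P\in W\text{ a closed point}\},\]
where $W$ runs through the open neighbourhoods of $\mu$.
\end{defn}

\begin{prop}\label{degree}
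\begin{enumerate}[noitemsep]
\item The index of the value group of $\nu$ in that of $\mu$ is at most
$d(\mu)$.
\item If $X\in F$ is transcendental over $K$, every abstract key polynomial
$Q\in K[X]$ for $\mu$ satisfies $\deg Q\leqslant d(\mu)$.
\item The degree does not decrease when $\mu$ is extended to a finite extension
of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $d=d(\mu)$ is finite in 1 and 2. Finitely many elements of
$F^\times$ are units on a small diskoid around $\mu$. By (D2), their values are
also taken at a point of degree at most $d$. This proves 1.

For 2, extend $\mu$ to $\overline\mu$ on $\overline K[X]$. By
\cite[Proposition 3.2]{No}, $Q$ has a root $a$ such that $(a,\delta)$ is a
minimal pair, where $\delta=\overline\mu(X-a)$. This means that the ball
$\{\overline\nu(X-a)\geqslant\delta\}$ contains no element of degree less than
$\deg Q$ over $K$. As $\mu$ is valuation algebraic, there is $a'\in\overline K$
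with $\overline\mu(X-a')>\delta$. The open ball $\{\overline\nu(X-a')>\delta\}$
lies in the previous ball, and determines a neighbourhood of $\mu$. It thus
contains an element of degree at most $d$ over $\hK$. Approximating its minimal
polynomial by a polynomial over $K$, we find in the same ball an element of
degree at most $d$ over $K$.

Assertion 3 holds because the image of a closed point under a finite map has no
larger degree.
\end{proof}

\section{Key diskoids}\label{key}

\begin{defn}
A \emph{key diskoid} is an open diskoid $W$ together with an algebraic closed
point $P\in W$, such that
\begin{itemize}[noitemsep]
\item[(K1)] there is a function $q$ with $\dv q|_W=P$;
\item[(K2)] every $a\in\hK(P)^\times$ is the value at $P$ of a unit on $W$.
\end{itemize}
A valuation algebraic extension $\mu$ is \emph{tubular} if every neighbourhood
of $\mu$ contains a key diskoid that contains $\mu$.
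\end{defn}

\begin{ex}
On the affine line, let $P$ be an algebraic point of least degree in $W$, with
minimal polynomial $Q$. Then $q=Q$ satisfies (K1), and the polynomials of degree
less than $\deg Q$ provide (K2).
\end{ex}

\subsection{Two lemmas.}

Fix a closed point $\infty$ of $\Cc$ and open diskoids $W_1,\ldots,W_s$. We
assume that their closures are pairwise disjoint and do not contain $\infty$,
and we write $y_i$ for the boundary point of $W_i$.

\begin{lm}\label{max}
Let $f\neq0$ vanish at $\infty$ and have all its poles in $\bigcup W_i$. There
is an index $j$ such that $|f|_{y_j}=\max_i|f|_{y_i}$ and
$\deg(\dv f|_{W_j})<0$.
\end{lm}

\begin{proof}
The set $\Omega=\Cc^\an\setminus\bigcup W_i$ is compact. It is connected, since
each $W_i$ has a single boundary point. Let $M>0$ be the maximum of $|f|$ on
$\Omega$. It is not attained at $\infty$, so it is attained at a point $x$ where
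$|f|$ is not locally constant.

On the analytic projective line, the absolute value of the coordinate is locally
constant outside the segment joining $0$ to $\infty$. Hence the finite map $f$
sends $x$ to the Gauss point of radius $M$. This map is open, so $x$ is a limit
of points where $|f|>M$. These points lie outside $\Omega$. Therefore $x=y_j$
for some $j$, and $\log|f|_\rho$ has negative slope on $W_j$ near $\rho=1$. We
conclude by (D1) and (D3).
\end{proof}

\begin{lm}\label{split}
Let $U$ be a finite-dimensional $\hK$-vector space with norms
$|\cdot|_1,\ldots,|\cdot|_s$, and let $0<r<1$. There is a decomposition
$U=\bigoplus U_i$ such that
\[|f|_i>r\max_j|f|_j\qquad\text{for all }f\in U_i\setminus\{0\}.\]
\end{lm}

\begin{proof}
Let $N=\dim U$ and choose $\eta>1$ with $\eta^N<1/r$. We construct a flag
$U=H_0\supset H_1\supset\cdots\supset H_N=0$. Given $H_{l-1}$, pick a non-zero
vector $f_l$ in it, and an index $i(l)$ for which $|f_l|_{i(l)}$ is largest. By
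the Hahn--Banach theorem with loss \cite[Theorem 3.16]{Ro}, there is a
hyperplane $H_l\subset H_{l-1}$ such that
\[|af_l|_{i(l)}\leqslant\eta\,|af_l+h|_{i(l)}\qquad(a\in\hK,\ h\in H_l).\]
Let $U_i$ be spanned by the $f_l$ with $i(l)=i$, and take
$f=\sum a_lf_l\in U_i$. Removing the terms one at a time, in increasing order of
$l$, we get $|a_lf_l|_i\leqslant\eta^N|f|_i$. Since
$|a_lf_l|_j\leqslant|a_lf_l|_i$ for every $j$, we have
$|f|_j\leqslant\eta^N|f|_i$.
\end{proof}

\subsection{The count.}

Put $c=\deg\infty-\chi(\Or_\Cc)$.

\begin{prop}\label{count}
For each $i$, let $\mu_i$ be a point of $W_i$ and let $d_i$ be the least degree
of a closed point of $W_i$. If $\sum d_i>2c$, then some $W_i$ contains a key
diskoid that contains $\mu_i$.
\end{prop}

\begin{proof}
By Lemma~\ref{algebraic}, choose an algebraic point $P_i\in W_i$ of degree
$d_i$. Choose $r<1$ so that, for each $i$, the disc $\{|\xi|<r\}$ contains a
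point above $\mu_i$ and all points of the disc $\{|\xi|<1\}$ above $P_i$. It
defines an open diskoid $W_i'\subset W_i$, with boundary point $y_i'$. Consider
\[U=H^0\Big(\Cc,\ \sum_iP_i-\infty\Big).\]
By Riemann--Roch, $\dim U\geqslant\sum d_i-c>\frac12\sum d_i$.

We will use the following observation twice. Let $f\in U$ be non-zero. Its
divisor on $W_i$ is at least $-P_i$, and every closed point of $W_i$ has degree
at least $d_i$. So if the divisor of $f$ on $W_i$, or on $W_i'$, has negative
degree, then it equals $-P_i$.

Let $j$ be the index given by Lemma~\ref{max} for $f$. Then
$\dv f|_{W_j}=-P_j$, so the slope of $\log|f|_\rho$ is a negative integer for
$r\leqslant\rho<1$. Hence $|f|_{y_j}\leqslant r|f|_{y_j'}$, and
\begin{equation}\label{gap}
\max_i|f|_{y_i}\leqslant r\max_i|f|_{y_i'}\qquad(f\in U).
\end{equation}

Apply Lemma~\ref{split} to the norms $|\cdot|_{y_i'}$. There is an index $i$
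with $\dim U_i>d_i/2$. For $f\in U_i\setminus\{0\}$, inequality \eqref{gap}
gives $|f|_{y_i'}>|f|_{y_i}$. As $f$ has no pole with $r\leqslant|\xi|<1$, the
slope of $\log|f|_\rho$ cannot decrease at any $\rho\in[r,1)$. Its left slope at
$r$ is therefore negative. By (D3) and the observation,
\[\dv f|_{W_i'}=-P_i\qquad\text{for every }f\in U_i\setminus\{0\}.\]

Choose such an element $f_0$. Then $q=1/f_0$ satisfies (K1) on $W_i'$. The
non-zero elements of $qU_i$ are units on $W_i'$. So evaluation at $P_i$ embeds
$qU_i$ in $\hK(P_i)$, as a subspace $E$ of dimension more than $d_i/2$. For
$a\in\hK(P_i)^\times$ we have $E\cap aE\neq0$. Thus $a$ is the value of a
quotient of two units, which is (K2).
\end{proof}

The following theorem contains Theorem C.

\begin{thm}\label{finite}
Let $g=\dim_KH^1(C,\Or_C)$ and let $e$ be the degree of a closed point of $C$.
The valuation algebraic extensions $\mu$ of $\nu$ to $F$ that are not tubular
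satisfy
\[\sum_\mu d(\mu)\leqslant2(g+e-1).\]
\end{thm}

\begin{proof}
Take $\infty$ above the given closed point, so that $c\leqslant g+e-1$. Suppose
that $\mu_1,\ldots,\mu_s$ are distinct, not tubular, and that
$\sum d(\mu_i)>2c$. For sufficiently small open diskoids $W_i\ni\mu_i$, the
closures are pairwise disjoint and avoid $\infty$, we have $\sum d_i>2c$, and no
$W_i$ contains a key diskoid through $\mu_i$. This contradicts
Proposition~\ref{count}.
\end{proof}

\section{From key diskoids to regular models}

We return to valued function fields over $k$.

\begin{thm}\label{tube}
Let $K$ be hereditarily uniformizable, of transcendence degree $m\geqslant2$,
with separable completion. Let $F/K$ be a function field in one variable in
which $K$ is algebraically closed, and let $\mu$ be a tubular extension of $\nu$
to $F$.
\begin{enumerate}[noitemsep]
\item $(F,\mu)$ is uniformizable.
\item There are $\tilde z_1,\ldots,\tilde z_m,t\in\Or_F$ with
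$F^h=k(\tilde z,t)^h$. They can be chosen so that $k(\tilde z)$ is hereditarily
uniformizable, has separable completion, and has a value group containing that
of $K$.
\end{enumerate}
\end{thm}

We fix the data for the proof. Let $C$ be the regular projective curve with
function field $F$, and let $Z\subset\Or_F\setminus\{0\}$ be finite. Choose an
affine open set $\operatorname{Spec}A\subset C$ on which the elements of $Z$ are
invertible, and a key diskoid $(W,P)$ that contains $\mu$ and lies above
$\operatorname{Spec}A$. By (D2), the elements of $Z$ are bounded by $1$ on $W$.

Write $\hK(P)=\hL$ with $L$ finite over $K$. For each $a\in\hL^\times$ fix a
unit $u_a$ on $W$ with $u_a(P)=a$, and put $u_0=0$. Then $|u_a|=|a|$ on $W$.

Let $q$ be as in (K1). The value group of $K$ is dense by Lemma~\ref{sep}. So we
can choose $\varpi\in K$ with $|\varpi|$ slightly smaller than $|q|_y$, such
that
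\[V=\{x\in W\ ;\ |q(x)|\leqslant|\varpi|\}\]
is a closed diskoid containing $\mu$. Put $\tau=q/\varpi$ and
$\theta=|\varpi|/|q|_y<1$.

Let $\|\cdot\|$ be the supremum norm on $V$. It is the absolute value at the
boundary point of $V$, where $|\tau|=1$. Let $\B$ be the completion of $A$ for
this norm. By Lemma~\ref{runge}, $\B$ contains every function without poles on
$V$. If $h$ has no pole on $W$, neither has $(h-u_{h(P)})/q$, and (D2) gives
\begin{equation}\label{schwarz}
\|h-u_{h(P)}\|\leqslant\theta\,|h|_y .
\end{equation}
We proceed in three steps.

\subsection{Step 1.}

We turn the approximate lifts $u_a$ into a ring homomorphism.

Choose $\kappa>1$ with $\kappa^p\theta^{p-1}\leqslant1$, and put
$\epsilon=\kappa\theta$. Then $\theta<\epsilon<1$ and
$\kappa\epsilon^p\leqslant\epsilon$. Let $z=(z_1,\ldots,z_m)$ be given by
Lemma~\ref{pbasis} for $L$ and $\kappa$, and put $L_0=k(z)$. By
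Remark~\ref{basic}, $L_0^h=L^h$. In particular $L_0$ is dense in $\hL$ and is
hereditarily uniformizable. By Lemma~\ref{runge}, choose $\tilde z_i,t\in A$
with
\[\|\tilde z_i-u_{z_i}\|\leqslant\theta,\qquad\|t-\tau\|\leqslant\theta.\]

\begin{lm}\label{lift}
There is an isometric $k$-algebra homomorphism $\lambda:\hL\to\B$ with
$\lambda(z_i)=\tilde z_i$. It satisfies
\[\|\lambda(a)-u_a\|\leqslant\epsilon|a|\qquad(a\in\hL).\]
\end{lm}

\begin{proof}
For $a\in k[z]$ put $\lambda(a)=a(\tilde z)$. We prove the inequality by
induction on the degree of $a$. For constants it follows from \eqref{schwarz}.
Otherwise, \eqref{expansion} gives
\[\lambda(a)=\sum_\beta\tilde z^\beta\lambda(a_\beta)^p,\qquad
|a_\beta|^p\leqslant\kappa|a|.\]
By induction, and because we are in characteristic $p$, replacing
$\lambda(a_\beta)^p$ by $u_{a_\beta}^p$ makes an error of at most
$\epsilon^p\kappa|a|\leqslant\epsilon|a|$. Replacing each $\tilde z_i$ by
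$u_{z_i}$ then makes an error of at most $\theta\kappa|a|=\epsilon|a|$. We
arrive at the function
\[h=\sum_\beta u_{z_1}^{\beta_1}\cdots u_{z_m}^{\beta_m}\,u_{a_\beta}^p .\]
It has no pole on $W$, and $h(P)=a$ and $|h|_y\leqslant\kappa|a|$. By
\eqref{schwarz}, $\|h-u_a\|\leqslant\epsilon|a|$. This completes the induction.

For $a\neq0$, it follows that $\lambda(a)$ is invertible in $\B$ and has
constant absolute value $|a|$ on $V$. Hence $\lambda$ extends isometrically to
$L_0$, and then to $\hL$. The inequality persists, because \eqref{schwarz} gives
$\|u_a/u_b-u_{a/b}\|\leqslant\theta|a/b|$, and also
$\|u_a-u_{a'}\|\leqslant\epsilon|a|$ whenever $|a-a'|\leqslant\epsilon|a|$.
\end{proof}

The map $\lambda$ need not be the identity on $K$.

\subsection{Step 2.}

We show that $V$ is a disc over $\lambda(\hL)$. Let $\hL\langle T\rangle$ be the
Tate algebra, with its Gauss norm.

\begin{lm}\label{disc}
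The homomorphism $\hL\langle T\rangle\to\B$,
$\sum a_jT^j\mapsto\sum\lambda(a_j)t^j$, is an isometric isomorphism.
\end{lm}

\begin{proof}
Let $h$ be a function without poles on $W$. Define
\[h_0=h,\qquad a_j=h_j(P),\qquad h_{j+1}=(h_j-u_{a_j})/\tau .\]
No $h_j$ has a pole on $W$. We have $\|h_{j+1}\|\leqslant\|h_j\|$, and
$|h_{j+1}|_y\leqslant\theta|h_j|_y$ because $|\tau|_y=1/\theta$. Hence
$h_j\to0$ in $\B$, and
\[h=\sum_ju_{a_j}\tau^j,\qquad a_j\to0,\qquad\|h\|=\max_j|a_j|.\]
By Lemma~\ref{lift},
\begin{equation}\label{close}
\Big\|h-\sum_j\lambda(a_j)t^j\Big\|\leqslant\epsilon\|h\| .
\end{equation}
Every finite sequence $(a_j)$ arises in this way, from $h=\sum u_{a_j}\tau^j$.
So \eqref{close} shows that the map is isometric. Its image is therefore closed.
The functions $h$ are dense in $\B$, so \eqref{close} also gives surjectivity,
by successive approximation.
\end{proof}

From now on we identify $\B$ with $\hL\langle T\rangle$, so that $\tilde z=z$,
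$t=T$, and $L_0(T)$ is a subfield of $F$. Since $\mu\in V$, every element of
$F\cap\B$ of Gauss norm at most $1$ belongs to $\Or_F$, and $\mu$ restricts to
the given valuation of $L_0$.

\subsection{Step 3.}

It remains to construct an algebraic model.

\begin{lm}\label{etale}
There is a subring $D\subset F\cap\B$ that contains $Z$, has fraction field $F$,
and is \'etale over $k[z,T]$.
\end{lm}

\begin{proof}
The derivations $\partial/\partial z_i$ of $L$ are continuous by
Lemma~\ref{sep}. Together with $\partial/\partial T$, they act on
$\B=\hL\langle T\rangle$. Restrict them to $A$ and evaluate at a closed point of
$V$. This shows that $dz_1,\ldots,dz_m,dT$ are linearly independent in the fibre
of $\Omega_{A/k}$ at any closed point of $C$ lying below a point of $V$.

The ring $A$ is regular and essentially of finite type over $k$, so
$\Omega_{A/k}$ is locally free of rank $m+1$. Remove from
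$\operatorname{Spec}A$ the finitely many points where these forms are not a
basis. We obtain an affine curve $\operatorname{Spec}A'$ with $A'\subset\B$, and
$A'$ is essentially \'etale over $k[z,T]$. Write $A'$ as a localization of a
finitely generated $k$-algebra containing $Z$, $z$ and $T$. The \'etale locus is
open, so after inverting one element of this algebra, a unit of $A'$, we
obtain $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tube}]
An \'etale algebra has a presentation
\[D=k[z,T][Y_1,\ldots,Y_n]/(G_1,\ldots,G_n)\]
with $\det(\partial G/\partial Y)$ invertible in $D$ \cite[Tag 00U9]{St}. Let
$\phi_j\in F\cap\B$ be the image of $Y_j$. We may assume that the elements of
$Z$ are among the $\phi_j$. Rescaling the other variables and the equations by
elements of $L_0^\times$, we may also assume that
\[\|\phi_j\|\leqslant1,\qquad G_j\in\Or_{L_0}[T,Y].\]

The Jacobian determinant at $\phi$ is a unit of $\hL\langle T\rangle$. It is
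thus of the form $\delta v$, with $\delta\in\Or_{L_0}\setminus\{0\}$ and
$\|v-1\|<1$. Choose $\pi\in L_0$ with $0<|\pi|<|\delta|$. As $L_0[T]$ is dense
in $\B$, we can write
\[\phi=\phi^0+\pi\psi,\qquad\phi^0_j\in\Or_{L_0}[T],\quad
\psi_j\in F\cap\B,\quad\|\psi_j\|\leqslant1 .\]
The matrix $J=(\partial G/\partial Y)(\phi^0)$ has determinant $\delta v'$, with
$v'\in1+\m_{L_0}[T]$. For new variables $\Psi$, Taylor's formula reads
\[G(\phi^0+\pi\Psi)=G(\phi^0)+\pi J\Psi+\pi^2N(\Psi),\]
where $N$ has coefficients in $\Or_{L_0}[T]$. Multiply by the adjugate of $J$
and divide by $\pi\delta$. We get a system
\[H(\Psi)=b+v'\Psi+\frac{\pi}{\delta}\operatorname{adj}(J)N(\Psi),\qquad
b\in L_0[T]^n,\]
with $H(\psi)=0$. This equation forces $b\in\Or_{L_0}[T]^n$. The Jacobian matrix
of $H$ is the identity modulo $\m_{L_0}$.

Since $L_0$ is uniformizable, it has a regular model $S$ containing $\pi$ and
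the coefficients of $\phi^0$ and $H$. Consider the homomorphism
\[S[T,\Psi]/(H)\longrightarrow\Or_F,\qquad\Psi\longmapsto\psi,\]
and let $R$ be the localization of its source at the preimage of $\m_F$. The
Jacobian determinant of $H$ is a unit of $R$. So $R$ is essentially \'etale over
$S[T]$, and is a regular local ring. It is a domain algebraic over $S[T]$, and
$S[T]$ embeds in $F$; hence $R$ embeds in $F$. It contains all the $\phi_j$, so
it contains $Z$ and has fraction field $F$. This proves 1.

The ring $R$ is essentially \'etale over $S[T]$ and has residue field $k$. It
follows that $F\subset L_0(T)^h$. The properties of $L_0$ required in 2 follow
from $L_0^h=L^h$.
\end{proof}

\section{Local uniformization}

\subsection{The inductive step.}

\begin{thm}\label{main}
Let $(K,\nu)$ be a hereditarily uniformizable valued function field of
transcendence degree at least $2$, with separable completion. Let $F/K$ be a
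function field in one variable. Then all but finitely many valuation algebraic
extensions of $\nu$ to $F$ are uniformizable, and these include all extensions
of infinite degree.

If $K$ is algebraically closed in $F$, and the regular projective curve of $F$
has genus $g$ and a closed point of degree $e$, then the remaining extensions
satisfy $\sum d(\mu)\leqslant2(g+e-1)$.
\end{thm}

\begin{proof}
The algebraic closure $K'$ of $K$ in $F$ carries finitely many extensions of
$\nu$. Each satisfies the hypotheses, by Remark~\ref{basic} and Lemma~\ref{sep}.
Replacing $K$ by $K'$ divides $d(\mu)$ by the finite number
$[\widehat{K'}:\hK]$. So we may assume that $K'=K$. The curve remains regular
over $\hK$, because $\hK/K$ is separable. Now combine Theorems~\ref{finite}
and~\ref{tube}.
\end{proof}

Theorem A follows, since fields of transcendence degree three are hereditarily
uniformizable.

\subsection{Application to arbitrary dimension.}

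To iterate Theorem~\ref{main}, we must pass between fields with the same
henselization.

\begin{lm}\label{descent}
Let $k(y)=k(y_1,\ldots,y_n)$ be a purely transcendental valued function field
with $|y_i|\leqslant1$. Assume that it is uniformizable and has separable
completion. Then every valued function field $F'$ with $F'^h=k(y)^h$ is
uniformizable.
\end{lm}

\begin{proof}
Let $\kappa\geqslant1$ be the constant of Lemma~\ref{sep} for the $p$-basis $y$.
Choose $0<\epsilon<1$ with $\kappa\epsilon^p\leqslant\epsilon$, and then
$y_i'\in F'$ with $|y_i'-y_i|\leqslant\epsilon/\kappa$. For a polynomial $a$,
\[a(y')-a(y)=\sum_\beta(y'^\beta-y^\beta)\,a_\beta(y')^p+
\sum_\beta y^\beta\big(a_\beta(y')-a_\beta(y)\big)^p .\]
By induction on the degree, $|a(y')-a(y)|\leqslant\epsilon|a(y)|$.

Thus $y\mapsto y'$ defines an isometric endomorphism $\sigma$ of the completion,
with $|\sigma(a)-a|\leqslant\epsilon|a|$. It is onto by successive
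approximation. Hence $k(y')$ is uniformizable, and $\widehat{F'}$ is its
completion and is separable over it. The finite extension $F'/k(y')$ therefore
lies in $k(y')^h$, and Remark~\ref{basic} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
We show by induction that $K_j$ is hereditarily uniformizable for $j<r$. For
$j=0$ this is Remark~\ref{basic}.

Let $0<j<r$, and let $F'\subset\overline{K_j}$ be finitely generated with
$K_j\subset F'^h$. Put $F=F'K_j$. It is finite over $K_j$, so it has separable
completion, and $F^h=F'^h$. By Proposition~\ref{degree}, its valuation has
infinite degree over $K_{j-1}$, and so over the algebraic closure of $K_{j-1}$
in $F$. It is therefore tubular by Theorem~\ref{finite}.

Theorem~\ref{tube} gives $F^h=k(\tilde z,t)^h$. The extension
$k(\tilde z,t)/k(\tilde z)$ is valuation algebraic, and Theorem~\ref{main}
applies to it with $g=0$ and $e=1$. There are then no exceptions, so
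$k(\tilde z,t)$ is uniformizable. By Lemma~\ref{descent}, so is $F'$.

Finally, a finite extension of $K_r$ has infinite degree over $K_{r-1}$. It is
uniformizable by Theorem~\ref{main}.
\end{proof}

\begin{ex}\label{example}
In $E=k(x_0,x_1)$, define $x_2,x_3,\ldots$ by
\[x_j=x_{j+1}^p(1+x_{j+2}).\]
The local rings $R_j=k[x_j,x_{j+1}]_{(x_j,x_{j+1})}$ belong to a sequence of
quadratic transforms, and their union is a valuation ring \cite{Ab2}. Infinitely
many centres are satellite points, so every non-zero element of $E$ is
eventually a unit times a power of $x_j$. The valuation is given by
$\nu(x_j)=p^{-j}$ and has value group $\Z[1/p]$.

For a derivation $\partial$ of $E$ we have
$\partial x_j/x_j=\partial x_{j+2}/(1+x_{j+2})$. Since $\sum p^{-j}$ converges,
the $|\partial x_j/x_j|$ are bounded. Hence $\partial$ is bounded on
$\bigcup R_j$, and $E$ has separable completion.

Now take $r\geqslant2$ and rationally independent positive reals
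$\gamma_1,\ldots,\gamma_r$. Let $K_j$ be the fraction field of the tensor
product over $k$ of $j$ copies of $E$ and $r-j$ copies of $k(x_0)$. Give it the
tensor product valuation, the $i$-th factor being scaled by $\gamma_i$. The
derivations of the factors remain bounded, so each $K_j$ has separable
completion. The field $K_0$ is Abhyankar, and each $K_j/K_{j-1}$ is valuation
algebraic with infinite index of value groups.

By Proposition~\ref{degree} and Theorem B, every finite extension of $K_r$ is
uniformizable. This field has dimension $2r$ and transcendence defect $r$. Its
value group is $p$-divisible, so all its purely inseparable extensions are
immediate.
\end{ex}

\subsection{The remaining cases.}\label{left}

Theorem A does not settle local uniformization in dimension four, for two
reasons. The first is the hypothesis that $\hK/K$ is separable. It is essential
to Lemma~\ref{pbasis}, and hence to the construction of $\lambda$.

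The second is the finite set of valuations that are not tubular. We do not know
whether they are uniformizable. We do not expect this set to be always empty, in
view of the immediate function field of a curve $u^p-u+av^p=b$ that Kuhlmann
showed not to be henselian rational \cite{Ku1}.

Theorem A does restrict a possible counterexample. Over every subfield of
transcendence degree three with separable completion, over which it is valuation
algebraic, it must have key polynomials of bounded degree and a value group of
finite index, and it must be one of finitely many points of its fibre.

\end{document}
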